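# Super-Adiabatic Particle Number and Quantum Interference in Asymptotically de Sitter Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the time evolution of the super-adiabatic particle number, at large comoving momentum, in asymptotically de Sitter spacetimes with no symmetry. The result applies at any adiabatic order and is non-perturbative in $m/H$. The relative phase of the two creation events of de Sitter space is replaced by a unitary operator. On average, the events interfere only if light rays emitted back to back from past infinity reunite at future infinity. We prove that, near de Sitter space and under the null energy condition, all such pairs reunite only if the curvature is constant. For every other nearby analytic spacetime obeying this condition, the constructive interference of even dimensions and the destructive interference of odd dimensions both disappear from the mean. The mean occupation then rises from the Planck factor $n$ to $2n(1+n)$ in every dimension.

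## I. Introduction

A time-dependent gravitational or electromagnetic field creates particles from the vacuum [1]. While the field acts, their number depends on a choice of basis, and at low adiabatic order it shows large transient oscillations. Dabrowski and Dunne [2,3] removed most of these by truncating the adiabatic expansion at its optimal order. Building on work of Dingle and Berry [4], they proposed and tested numerically the formula

$$
\tilde{\mathcal N}_k(t)\approx\frac14\Big|\sum_p e^{2i\theta_k^{(p)}}e^{-F^{(0)}_{k,p}}\,{\rm Erfc}\big(-\sigma_k^{(p)}(t)\big)\Big|^2 . \tag{1}
$$

Each term is a creation event associated with a pair of complex turning points. Global de Sitter space has two events. They produce plateaux in the ratio $1:4$ in even dimensions and $1:0$ in odd dimensions, in agreement with the exact solutions [5,6] and with Kim's Stokes analysis [7].

The error-function profile has been proved for single-mode problems [8]. The adiabatic number has also been interpreted through switching off the field [9] and used to study back reaction [10]. These works rely on decoupled modes, and (1) further requires weak production. Inhomogeneous metrics have been treated perturbatively [11]. The closest non-perturbative result is due to Vasy [12], who showed that classical scattering on asymptotically de Sitter spaces is a Fourier integral operator associated with the null geodesic flow. To our knowledge, neither the evolution of the particle number nor the fate of the interference has been determined in that setting.

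In this paper we remove both the symmetry assumption and the restriction to weak production. We obtain:

1. an operator version of (1) for the two de Sitter creation events, with error $O(\Lambda^{-1/3})$ at comoving momentum $\Lambda$ (Theorem 1);
2. a geometric condition for interference, and an arcsine law for the occupation numbers when the associated ray dynamics is aperiodic (Theorem 2);
3. a proof that the even/odd interference pattern is unstable under deformations obeying the null energy condition (Theorem 3).

Section II defines the particle number and Section III derives its evolution. Section IV treats interference, including the effect of electromagnetic pulses. Section V treats deformations of de Sitter space, and Section VI contains our conclusions.

## II. Adiabatic Particle Number

### A. Backgrounds and Field Equation

Let $\Sigma$ be a closed connected manifold of dimension $d-1\ge2$, and consider

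$$
ds^2=\Omega^{-2}\left(-d\eta^2+h_\eta\right),\qquad 0<\eta<T . \tag{2}
$$

The spatial metric $h_\eta$ and the function $\Omega$ are smooth on $[0,T]\times\Sigma$, with $\Omega>0$ in the interior. The index $i=1$ refers to past infinity $\mathcal I^-$, where we put $x=\eta$. The index $i=2$ refers to future infinity $\mathcal I^+$, where $x=T-\eta$. We assume $\Omega=H_ix+O(x^2)$ with constants $H_i>0$. Global de Sitter space has $T=\pi$, $\Omega=H\sin\eta$, and the round metric on $S^{d-1}$.

Let $\phi$ be a charged scalar with mass $m$ and curvature coupling $\xi$. We allow an external potential $A$, smooth on $[0,T]\times\Sigma$, in the gauge $A_\eta=0$. With $\phi=\Omega^{(d-2)/2}(\det h_0/\det h_\eta)^{1/4}u$, the Klein–Gordon equation becomes

$$
u''+L(\eta)u+Pu=0,\qquad P=\frac{\gamma_i^2+\frac14}{x^2}+\frac qx , \tag{3}
$$

$$
\gamma_i^2=\frac{m^2}{H_i^2}+d(d-1)\Big(\xi-\frac{d-2}{4(d-1)}\Big)-\frac14 .
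$$

Here $L(\eta)\ge1$ is one minus the gauge-covariant Laplacian of $h_\eta$, conjugated so as to be self-adjoint on a fixed space $L^2(\Sigma)$. On each half of $[0,T]$, the real function $q$ is smooth up to $x=0$. We assume only $\gamma_i>0$, and define

$$
n_i=\frac1{e^{2\pi\gamma_i}-1}.
$$

The comoving momentum operator $K(\eta)=L(\eta)^{1/2}$ is pseudodifferential, with principal symbol $|k|_{h_\eta}$. Put $K_1=K(0)$ and $K_2=K(T)$. The instantaneous amplitudes are

$$
c_\pm=\tfrac1{\sqrt2}\big(K^{1/2}u\pm iK^{-1/2}u'\big),
$$

and the conserved Klein–Gordon form is $\|c_+\|^2-\|c_-\|^2$.

The *shell* $\Lambda\ge1$ is the spectral subspace $[\Lambda,2\Lambda)$ of the relevant momentum operator, with projector $\Pi_\Lambda$. We write $\|\cdot\|_r$ for Sobolev norms. We use Egorov's theorem, Weyl's law and the symbol calculus in their standard forms [13].

### B. Bogoliubov Transformation and Choice of Basis

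Near either boundary, the model equation is

$$
f''+\Big(1+\frac{\gamma^2+\frac14}{z^2}\Big)f=0,
$$

where $z=xk$ is the physical momentum in Hubble units. Its Bunch–Davies solution is

$$
F(z)=\tfrac{\sqrt\pi}{2}e^{\pi\gamma/2-i\pi/4}\sqrt z\,H^{(2)}_{i\gamma}(z).
$$

It obeys $|F|\le C\min(1,\sqrt z)$. At large $z$, $F=e^{-iz}/\sqrt2+O(1/z)$, and likewise for the derivative. The normalized solution behaving as $z^{1/2-i\gamma}$ at small $z$ is proportional to $\sqrt zJ_{-i\gamma}(z)$. Comparing large-$z$ forms identifies it as

$$
G^0=\sqrt{1+n}\,F-i\sqrt n\,F^* . \tag{4}
$$

As in [2], a function $W(z)>0$ defines a basis through the reference Cauchy data

$$
\tilde f=\sqrt{\frac z{2W}},\qquad \tilde f'=\Big(\frac{\frac12-iW}{z}-\frac{W'}{2W}\Big)\tilde f .
$$

Up to a phase, the model solution with these data at $z$ is

$$
G^z=a(z)F-i\,s(z)F^*,\qquad a=\sqrt{1+|s|^2}. \tag{5}
$$

We call the basis *admissible* if $s$ is continuous on $[0,\infty)$, with $s(0)=\sqrt n$ and $s(\infty)=0$.

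At large $k$, the order-$j$ basis of [2] is the adiabatic expansion of the frequency $\sqrt{\gamma^2+z^2}$ in the time $\ln z$. It satisfies $W^{(j)}=\gamma+O(z^2)$ at small $z$ and $W^{(j)}=z+O(1/z)$ at large $z$, and both expansions may be differentiated. It is therefore admissible whenever $W^{(j)}>0$. Optimal $j$ gives the super-adiabatic basis. We fix an admissible basis at each end.

A solution of (3) has *Bunch–Davies amplitudes* $p=(p_+,p_-)$ at time $x$ near $\mathcal I^-$ if its Cauchy data there agree with those of

$$
u_B(x)=K_1^{-1/2}\big[F(xK_1)p_++F^*(xK_1)p_-\big]. \tag{6}
$$

Near $\mathcal I^+$ we use $K_2$ and exchange $F$ with $F^*$, since $x$ decreases with time. At $x=0$ the amplitudes are defined by a limit, constructed in Lemma 1.

By (5), a particle in the normalized wave packet $\psi\in L^2(\Sigma)$ at time $x$ corresponds to the solution with

$$
p=(a_1\psi,\,-is_1\psi)\ \text{ near }\mathcal I^-,\qquad p=(a_2\psi,\,is_2^*\psi)\ \text{ near }\mathcal I^+ . \tag{7}
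$$

Here $a_i$ and $s_i$ are evaluated at $z=xK_i$.

The field is in the in-vacuum defined by $G^0$. The expected occupation of $\psi$ is the squared norm of the negative-frequency in-component of the solution (7). If that solution has amplitudes $p^{\rm in}$ at $\mathcal I^-$, inverting (4) gives

$$
\tilde{\mathcal N}[\psi]=\big\|\,i\sqrt{n_1}\,p^{\rm in}_++\sqrt{1+n_1}\,p^{\rm in}_-\big\|^2 . \tag{8}
$$

## III. Super-Adiabatic Particle Number

### A. The Return Operator and the Evolution Law

Let $U_\pm(\eta,\eta')$ be the unitary propagators of $c'=\mp iK(\eta)c$, and put $U_\pm=U_\pm(T,0)$. Let $\kappa_\pm$ be the Hamiltonian flows of $\pm|k|_{h_\eta}$ from $0$ to $T$. They follow the two light rays leaving a point of $\mathcal I^-$ in the directions $\pm k$. Define the *return operator* and *return map* by

$$
V=U_+U_-^{-1},\qquad \Phi=\kappa_+\circ\kappa_-^{-1}. \tag{9}
$$

By Egorov's theorem, conjugation by $V$ transports symbols by $\Phi$.

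A fixed point of $\Phi$ describes two rays emitted back to back from $\mathcal I^-$ that reach the same point of $\mathcal I^+$ with opposite momenta. We say that these rays *reunite*.

**Theorem 1.** Let $\psi$ be a unit vector in the shell $\Lambda$, and put $x_\Lambda=\frac T2\Lambda^{-2/3}$. The following hold with errors $O(\Lambda^{-1/3})$, uniformly in $\psi$ and in $0\le x\le x_\Lambda$.

(i) Near $\mathcal I^-$,
$$\tilde{\mathcal N}[\psi]=\big\|(\sqrt{n_1}\,a_1-\sqrt{1+n_1}\,s_1)\psi\big\|^2 .$$

(ii) On any fixed interior slice, in the instantaneous basis $c=(\psi,0)$,
$$\tilde{\mathcal N}[\psi]=n_1 .$$

(iii) Near $\mathcal I^+$,
$$
\tilde{\mathcal N}[\psi]=\big\|\sqrt{n_1}\,a_2\psi+\sqrt{1+n_1}\;V s_2^*\psi\big\|^2 . \tag{10}
$$

The interval $x\le x_\Lambda$ reaches $z\sim\Lambda^{1/3}$, so it covers each creation event completely.

For $\gamma\gg1$ at optimal order, Berry's approximation is $s\approx\frac12e^{-\pi\gamma}{\rm Erfc}(-\sigma)$ and $a\approx1$. Inserting it in (10) gives (1), with $V$ in place of the relative phase. Our proofs do not use this approximation.

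### B. Derivation

Let $E(\eta,\eta')$ propagate the amplitudes $c=(c_+,c_-)$ of the regular equation $u''+Lu=0$ on $[0,T]$. It is bounded on every Sobolev space. Modulo operators of order $-1$,

$$
c'=(-iK\sigma_3+\Gamma\sigma_1)c,\qquad \Gamma=(K^{1/2})'K^{-1/2},
$$

where $\sigma_j$ are the Pauli matrices. The substitution $\tilde c=c-\frac12\Gamma K^{-1}\sigma_2c$ removes the $\Gamma$ term, again modulo order $-1$. Duhamel's formula then shows that

$$
E-{\rm diag}(U_+,U_-)\ \text{ maps } H^{r}\text{ boundedly to }H^{r+1}. \tag{11}
$$

The next lemma is a version of the propagation result of [12] that is uniform in time and has an explicit leading term. We prove it directly.

**Lemma 1.** Let $S^{(i)}_x$ map the Bunch–Davies amplitudes of a solution of (3) at time $x$ to its amplitudes $c$ at $\eta=T/2$. With $\eta_1=0$ and $\eta_2=T$,

$$
\big\|\big(S^{(i)}_x-E(T/2,\eta_i)\big)\Pi_\Lambda\big\|\le C\Lambda^{-1/3},\qquad 0\le x\le x_\Lambda . \tag{12}
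$$

*Proof.* By time reversal it suffices to treat $i=1$. Put $\mu^2=\gamma_1^2+\frac14$. For a function $w$, set $v=K_1^{-1/2}w$ and

$$
\mathcal E(w)^2=\|v'\|^2+\langle v,Lv\rangle+\mu^2x^{-2}\|v\|^2 .
$$

Suppose $w''+Lw+Pw=J$. Conjugation by $K_1^{-1/2}$ changes $L$ by an operator of order one, and turns $q$ into a bounded operator. Since $x^{-2}$ is decreasing,

$$
(\mathcal E^2)'\le C\mathcal E^2+C\mathcal E\,\|J\|_{-1/2}.
$$

Hence, uniformly for $0<x'<x''\le T/2$,

$$
\mathcal E(w)(x'')\le C\Big(\mathcal E(w)(x')+\int_{x'}^{x''}\|J\|_{-1/2}\Big). \tag{13}
$$

At $T/2$, $\mathcal E$ is equivalent to $\|c\|$. Take a unit vector $p$ in the shell, and let $u$ be the exact solution with amplitudes $p$ at time $x$. We compare solutions in three steps.

*Before $x_\Lambda$.* The model (6) solves (3) with source $J_B=(L(x')-L(0)+q/x')u_B$. The bound on $F$ gives

$$
\|J_B\|_{-1/2}\le C\Big(x'\Lambda+\frac{\min(1,\sqrt{x'\Lambda})}{x'\Lambda}\Big).
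$$

Its integral over $(0,x_\Lambda)$ is at most $C\big(\Lambda x_\Lambda^2+\Lambda^{-1}(1+\ln\Lambda)\big)$. Thus $\mathcal E(u-u_B)\le C\Lambda^{-1/3}$ at $x_\Lambda$.

Since $J_B$ is integrable at zero, (13) also shows that $u$ converges as its starting time $x$ tends to zero. The limit defines $S_0^{(1)}$. By (13), it is the unique solution for which $\mathcal E(u-u_B)\to0$ at $\mathcal I^-$.

*At $x_\Lambda$.* Put

$$u_0(x')=(2K_1)^{-1/2}\big(e^{-ix'K_1}p_++e^{ix'K_1}p_-\big).$$

The large-$z$ form of $F$ gives $\mathcal E(u_B-u_0)\le C/(\Lambda x_\Lambda)$.

Let $u_R$ solve the regular equation with the data of $u_0$ at zero. The difference $u_R-u_0$ has zero initial data and a source of $H^{-1/2}$ norm at most $Cx'\Lambda$. The ordinary energy estimate bounds the first two terms of $\mathcal E(u_R-u_0)^2$ by $C(\Lambda x_\Lambda^2)^2$. The third obeys the same bound, because $v(0)=0$ implies $\|v\|/x'\le\sup\|v'\|$. Therefore $\mathcal E(u-u_R)\le C\Lambda^{-1/3}$ at $x_\Lambda$.

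*After $x_\Lambda$.* The function $u_R$ solves (3) with source $Pu_R$. Boundedness of $E$ on $H^{-1}$ gives $\|u_R\|_{-1/2}\le C/\Lambda$. The integrated source is therefore at most $C/(\Lambda x_\Lambda)$, and (13) yields (12). ∎

*Proof of Theorem 1.* Write $S=S^{(1)}_0$ and $E_0=E(T/2,0)$. Summing (12) over dyadic shells shows that $S-E_0$ is compact, so $S$ is Fredholm of index zero. It preserves the Klein–Gordon form and is therefore injective. Hence $S$ is invertible, and (8) is well defined.

If $\|v\|\le C$ and $\|v\|_{-1}\le C/\Lambda$, then

$$
\|(S-E_0)v\|\le C\sum_{j\ge0}2^{-j/3}\min(1,2^j/\Lambda)\le C\Lambda^{-1/3}.
$$

It follows that a solution with amplitudes $E_0v+O(\Lambda^{-1/3})$ at $T/2$ has $p^{\rm in}=v+O(\Lambda^{-1/3})$.

In case (i), Lemma 1 allows us to take $v=(a_1\psi,-is_1\psi)$.

In case (ii), $P$ is smooth between the chosen slice $\eta$ and $T/2$, and it contributes only at order $-1$ to the amplitude equation. By (11), we may take $v=(U_+(0,\eta)\psi,0)$.

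In case (iii), Lemma 1 and (11) give $v=(U_+^{-1}a_2\psi,\ iU_-^{-1}s_2^*\psi)$.

Substitute these in (8). In the last case, multiply inside the norm by the unitary operator $U_+$. ∎

### C. Illustration: Closed Homogeneous Universes

Let $h$ be the round metric, $A=0$ and $H_1=H_2$. On harmonics of degree $\ell$, we have $K=\ell+\frac{d-2}2+O(1/\ell)$ and $V=e^{-2iTK}$. Since $4n(1+n)=1/\sinh^2\pi\gamma$, the final particle number is

$$
N_\ell=\frac{\cos^2\big[T\big(\ell+\frac{d-2}2\big)\big]}{\sinh^2\pi\gamma}+O(\ell^{-1/3}). \tag{14}
$$

For $T=\pi$, the leading term reproduces the exact de Sitter values [5,6]: $1/\sinh^2\pi\gamma$ for even $d$, and zero for odd $d$. For $T$ near $\pi$, this pattern persists while $\ell|T-\pi|\ll1$ and dephases at larger $\ell$.

## IV. Quantum Interference without Symmetry

### A. Mean Particle Number and Distribution of Occupations

On the shells of $K_2$, define

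$$\langle X\rangle_\Lambda=\frac{{\rm Tr}(\Pi_\Lambda X)}{{\rm Tr}\,\Pi_\Lambda}.$$

Let $\bar{\mathcal N}_\Lambda(x)$ be the average of $\tilde{\mathcal N}[\psi]$ over an orthonormal basis of the shell. Let $N$ be the final one-particle density matrix, so that $\tilde{\mathcal N}[\psi]=\langle\psi,N\psi\rangle$ at $\mathcal I^+$.

Let $\nu_r$ be the fraction of the phase-space volume of $\{1\le|k|\le2\}$ that is fixed by $\Phi^r$. In particular, $\nu_1$ is the fraction of ray pairs that reunite. Finally, put

$$
\beta_1=\sqrt{n_1(1+n_2)},\qquad \beta_2=\sqrt{n_2(1+n_1)} .
$$

**Theorem 2.**

(a) If $\nu_1=0$, then for fixed $z\ge0$, $x=z/\Lambda$ and $\Lambda\to\infty$,
$$
\bar{\mathcal N}_\Lambda(x)=n_1+(1+2n_1)\big\langle|s_2(xK_2)|^2\big\rangle_\Lambda+o(1). \tag{15}
$$

(b) In general,
$$
\limsup_{\Lambda\to\infty}\big|\langle N\rangle_\Lambda-(n_1+n_2+2n_1n_2)\big|\le2\beta_1\beta_2\,\nu_1 . \tag{16}
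$$
The total number ${\rm Tr}\,N$ is infinite unless $n_1=n_2$ and $\Phi$ is the identity.

(c) If $\nu_r=0$ for all $r\ge1$, then for every continuous function $\chi$,
$$
\lim_{\Lambda\to\infty}\langle\chi(N)\rangle_\Lambda=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\chi\big(\beta_1^2+\beta_2^2+2\beta_1\beta_2\cos\vartheta\big). \tag{17}
$$

Equation (15) has the form of Parker's law of stimulated creation [1]. Here it holds for the pure in-vacuum, with no assumption of random phases.

For $n_1=n_2$, (17) is the arcsine law, with density

$$
\frac{1}{\pi\sqrt{N(N_{\max}-N)}},\qquad 0<N<N_{\max}=\frac1{\sinh^2\pi\gamma}.
$$

Its two endpoints are the odd- and even-dimensional de Sitter values.

The proof uses a trace argument known from the study of quantized contact transformations and of scattering phases [14].

**Lemma 2.** For $g$ continuous on $[1,2]$ and any integer $r\neq0$,

$$\limsup_{\Lambda\to\infty}\big|\langle g(K_2/\Lambda)V^r\rangle_\Lambda\big|\le\nu_{|r|}\max|g| .$$

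*Proof.* By Weyl's law, it suffices to take $g$ smooth and supported in $(1,2)$. Let ${\rm Op}$ denote semiclassical quantization with parameter $1/\Lambda$. We may replace $g(K_2/\Lambda)$ by ${\rm Op}(g(|k|))$, at a cost $o({\rm Tr}\,\Pi_\Lambda)$ in trace norm.

Fix $\delta>0$. Choose a cutoff $0\le\zeta\le1$, supported in the classical shell, that equals one near the fixed points of $\Phi^r$ in the support of $g$. We can arrange that the phase-space mean of $\zeta^2$ is at most $\nu_{|r|}+\delta$. Split $g=(g\zeta)\zeta+g(1-\zeta^2)$.

By the Hilbert–Schmidt inequality, the first part contributes at most $(\nu_{|r|}+\delta)\max|g|+o(1)$ to the normalized trace.

The second part has compact support containing no fixed point. It is therefore a finite sum of symbols $b$, each admitting a cutoff $\tilde b$ equal to one near ${\rm supp}\,b$ with $b\cdot(\tilde b\circ\Phi^{-r})=0$. Cyclicity of the trace and Egorov's theorem give

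$$
{\rm Tr}\big[{\rm Op}(b)V^r\big]={\rm Tr}\big[{\rm Op}(b)\,V^r{\rm Op}(\tilde b)V^{-r}\,V^r\big]+o({\rm Tr}\,\Pi_\Lambda)=o({\rm Tr}\,\Pi_\Lambda).
$$

Now let $\delta\to0$. ∎

*Proof of Theorem 2.* Expanding and averaging (10) gives

$$
\bar{\mathcal N}_\Lambda=n_1+(1+2n_1)\langle|s_2|^2\rangle_\Lambda+2\sqrt{n_1(1+n_1)}\,{\rm Re}\langle a_2s_2^*V\rangle_\Lambda+O(\Lambda^{-1/3}).
$$

Lemma 2 now gives (a), and at $x=0$ it gives (16).

In particular,

$$\liminf\langle N\rangle_\Lambda\ge(\beta_1-\beta_2)^2+2\beta_1\beta_2(1-\nu_1).$$

The fixed set of $\Phi$ is closed and invariant under rescaling of $k$, so $\nu_1=1$ only if $\Phi$ is the identity. This proves (b).

For (c), the proof of Theorem 1 bounds the error in the vector inside the norm in (8) by $C\Lambda^{-1/3}$ on each shell. Summing over dyadic shells gives

$$
N=\beta_1^2+\beta_2^2+\beta_1\beta_2(V+V^{-1})+\text{compact}. \tag{18}
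$$

Shell averages of compact operators tend to zero. By Lemma 2, so do those of $V^r$ for $r\ne0$. This proves (17) for polynomials, and uniform approximation extends it to continuous $\chi$. ∎

### B. Electromagnetic Pulses in de Sitter Space

When all pairs reunite, an external field can still change their phase. Take exact de Sitter space with an arbitrary smooth potential $A$, and let $K_0=(-\Delta+(d-2)^2/4)^{1/2}$. Then $e^{-2\pi iK_0}=(-1)^d$. The difference $K-K_0$ has order zero, with principal symbol $-eA\cdot k/|k|$.

Write $U_\pm(\eta,0)=e^{\mp i\eta K_0}R_\pm(\eta)$. By Egorov's theorem, the generator of $R_\pm$ has order zero and symbol $ieA\cdot\dot y$, evaluated along the ray $y(\eta)$ with $\dot y=\pm k/|k|$. Thus $R_\pm(\pi)$ has principal symbol $\exp(ie\int A)$ along that ray.

It follows that $V=e^{-i\pi K_0}R_+R_-^{-1}e^{-i\pi K_0}$ is pseudodifferential, with principal symbol $(-1)^d\exp(ie\oint A)$. The loop runs forward along one ray and back along its partner. By (18), $N$ equals, modulo a compact operator, a pseudodifferential operator with symbol

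$$
N(y,k)=\frac{\cos^2\big[\frac12\big(\pi d+e\oint A\big)\big]}{\sinh^2\pi\gamma}. \tag{19}
$$

The two creation events therefore form an Aharonov–Bohm interferometer. A pulse of arbitrary spatial profile for which $e\oint A=\pi$ exchanges constructive and destructive interference for that ray pair.

## V. Super-Adiabatic Particle Production near de Sitter Space

### A. Instability of the Interference Pattern

Call (2) *$\varepsilon$-close to de Sitter space* if $\Sigma=S^{d-1}$, $|T-\pi|\le\varepsilon$, and the following hold in $C^3([0,T]\times\Sigma)$:

- $h$ is within $\varepsilon$ of the round metric;
- $\Omega/H$ is within $\varepsilon$ of $\sin(\pi\eta/T)$, for some constant $H$.

The null energy condition is ${\rm Ric}(v,v)\ge0$ for every null vector $v$.

**Theorem 3.** For each $d\ge3$ there is $\varepsilon>0$ with the following property. Suppose (2) is $\varepsilon$-close to de Sitter space, obeys the null energy condition, and does not have constant curvature. Then $\Phi$ is not the identity, so $\liminf\langle N\rangle_\Lambda>0$ and infinitely many particles are created.

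If in addition $h$ is real analytic, then (15) holds. In particular, for $H_1=H_2$,

$$
\lim_{\Lambda\to\infty}\langle N\rangle_\Lambda=2n(1+n)=\frac1{2\sinh^2\pi\gamma} \tag{20}
$$

in both even and odd dimensions.

Earlier rigidity theorems assume a null line or the refocusing of whole light cones [15,16]. Here rays are only assumed to reunite in pairs, and different pairs from the same point may arrive at different points. The new step is to show that pairwise reunion forces complete refocusing. The final step is the usual Raychaudhuri argument, as in [16].

*Proof.* Suppose $\Phi$ is the identity. We show that the curvature is constant. All constants below depend only on $d$.

*Step 1: the wave front at $\mathcal I^+$.* Fix a point of $\mathcal I^-$, and use round normal coordinates centred at its antipode. Label each generator of its light cone by the Euclidean direction $\theta\in S^{d-2}$ of its final momentum. This is a valid label because the map from initial to final directions is $C^1$-close to an isometry.

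Let $Y(\theta)$ be the arrival point, so that $Y$ and $dY$ are $O(\varepsilon)$. The flow preserves the canonical one-form, which gives $\theta\cdot dY=0$. In terms of the support function $w=\theta\cdot Y$, we therefore have $Y=w\theta+\nabla w$ and

$$
\rho:=dY=\nabla^2w+w\,\mathbf 1 ,
$$

a symmetric endomorphism of $\theta^\perp$. Reunion implies $Y(-\theta)=Y(\theta)$. Thus $w$ is odd and $\rho(-\theta)=-\rho(\theta)$.

*Step 2: a focusing inequality.* Let $Z(x)$ be the $\theta$-derivative of the position of the ray at time $T-x$. The geodesic equation gives

$$
Z=\rho-xZ_1+O(x^2),\qquad \partial_xZ=-Z_1+O(x),\qquad Z_1=\iota+O(\varepsilon),
$$

where $\iota$ is the inclusion of $\theta^\perp$. Put $B=-Z/x$. Then

$$
B=\iota+O(\varepsilon+x+|\rho|/x),\qquad \partial_xB=\rho/x^2+O(1).
$$

Take $C_0$ large, $\varepsilon$ small, and $C_0|\rho|\le x\le1/C_0$. The ray has no conjugate point up to time $T-x$. For $\eta\le T-1/C_0$ this follows by comparison with de Sitter space. At later times it follows because $B$ has full rank.

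The physical area element of the light cone is

$$\mathcal A=(x/\Omega)^{d-2}\det(B^ThB)^{1/2}.$$

Along the ray, $\partial_x\ln(x/\Omega)$ and $\partial_xh$ are bounded, and $h=\mathbf 1+O(\varepsilon+x)$. Hence

$$
\partial_x\ln\mathcal A=\frac{{\rm tr}\,\rho+O\big((\varepsilon+x+|\rho|/x)|\rho|\big)}{x^2}+O(1). \tag{21}
$$

Let $\lambda$ be a physical affine parameter, for which $d\eta/d\lambda=O(\Omega^2)$. Near $\mathcal I^-$, both $\Omega$ and the transverse size of the cone in the metric $h$ vanish linearly. So $\partial_\eta\ln\mathcal A$ is bounded there, and the expansion $\Theta=d\ln\mathcal A/d\lambda$ tends to zero. Raychaudhuri's equation,

$$
\frac{d\Theta}{d\lambda}=-\frac{\Theta^2}{d-2}-|\text{shear}|^2-{\rm Ric}(v,v)\le0, \tag{22}
$$

then gives $\Theta\le0$. Equivalently, $\partial_x\ln\mathcal A\ge0$.

If $\rho\ne0$, choose $x=|\rho|^{2/3}$ in (21), which lies in the allowed range for small $\varepsilon$. Since $|\rho|\le C\varepsilon$, we obtain ${\rm tr}\,\rho\ge-C\varepsilon^{1/3}|\rho|$. The same inequality is trivial when $\rho=0$. Applying it at both $\theta$ and $-\theta$ gives

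$$
|{\rm tr}\,\rho|\le C\varepsilon^{1/3}|\rho| . \tag{23}
$$

*Step 3: complete refocusing.* Expand $w=\sum_\ell w_\ell$ in harmonics on $S^{d-2}$, with eigenvalues $\lambda_\ell=\ell(\ell+d-3)$. Bochner's identity gives

$$
\int|\rho|^2=\sum_\ell(\lambda_\ell-1)(\lambda_\ell-d+2)\|w_\ell\|^2,
$$

$$
\int({\rm tr}\,\rho)^2=\sum_\ell(\lambda_\ell-d+2)^2\|w_\ell\|^2 .
$$

Only odd $\ell$ occur, and $\ell=1$ contributes to neither sum. For $\ell\ge3$ we have $\lambda_\ell\ge3d$, so $(\lambda_\ell-1)/(\lambda_\ell-d+2)<3/2$. Together with (23), this yields

$$
\int|\rho|^2\le\tfrac32\int({\rm tr}\,\rho)^2\le C\varepsilon^{2/3}\int|\rho|^2 .
$$

For small $\varepsilon$, it follows that $\rho\equiv0$.

*Step 4: constant curvature.* Now no generator has a conjugate point before $\mathcal I^+$, and (21) shows that $\Theta\to0$ there too. By (22), the expansion and shear vanish identically. The optical Riccati equation then makes the tidal curvature vanish along each generator.

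Every null geodesic generates such a cone, so all null sectional curvatures vanish. For $d\ge3$, this is equivalent to constant curvature [17].

*Step 5: particle number.* Under the hypotheses of the theorem, $\Phi$ is therefore not the identity, and Theorem 2(b) applies with $\nu_1<1$. If $h$ is analytic, then $\Phi$ is an analytic map of the connected manifold $T^*\Sigma\setminus0$. Its fixed set then has measure zero, and Theorem 2(a) gives (15) and (20). ∎

### B. Examples and Sharpness

Take $h$ round and

$$
\Omega'^2=H^2-\Omega^2+c\,\Omega^4,\qquad 0<c<\frac1{4H^2}.
$$

In four dimensions this is a closed universe containing radiation and a cosmological constant. For $v$ the sum of $\partial_\eta$ and a unit spatial vector,

$${\rm Ric}(v,v)=(d-2)\Big(1+\frac{\Omega''}{\Omega}\Big)=2(d-2)c\,\Omega^2>0 .$$

As $c$ ranges over its interval, $T$ takes every value in $(\pi,\infty)$. These are examples of the "tall" universes of [18].

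The return map is the geodesic flow on the sphere for time $2T$. For small $c$, (20) holds. Whenever $T/\pi$ is irrational, the arcsine law (17) holds.

Neither geometric hypothesis of Theorem 3 can be dropped. The example $T=3\pi$ obeys the null energy condition but is far from de Sitter space. It has $\Phi={\rm id}$, and by (14) its mean occupation tends to zero in odd dimensions. On the other hand, changing only $\Omega$ in the interior of de Sitter space leaves $V$ and $\Phi$ unchanged. Such a deformation can be arbitrarily small, and if it changes the curvature it must violate the null energy condition.

## VI. Conclusions

The two-step evolution of the super-adiabatic particle number does not depend on de Sitter symmetry. At large momentum, the profile of each creation event and the Planckian plateau between them depend only on the asymptotic values $\gamma_i$ and the choice of basis. All other information about the background enters through the return operator in (10).

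The interference is far less stable. It requires the members of a pair created in the contracting era to meet again in the expanding era. The ratios $1:4$ and $1:0$ found for heavy fields in [2] become $1:2$, in the high-momentum mean, for every sufficiently small analytic deformation of non-constant curvature that obeys the null energy condition. Within the smooth spacetimes near de Sitter space obeying that condition, the transparency of odd dimensions [6] forces constant curvature.

These results concern free fields with $\gamma_i>0$, at large comoving momentum, on a fixed background. The in-vacuum is not a Hadamard state, so back reaction would require a modification of its ultraviolet behaviour. It remains open whether (20) holds for all small deformations of this kind that are smooth but not analytic, and what the corresponding return operator is for inhomogeneous electric pulses in flat spacetime.
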